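\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}
\newtheorem*{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Raking with many cells: efficiency beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample of size $n$ is raked to $k$ known marginal laws, through partitions
that are refined as $n$ grows. Earlier efficiency results use fewer than
$\sqrt n$ constraints. Assuming bounded pairwise densities and a spectral gap,
we prove that raking over $m$ equiprobable cells per margin is efficient,
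uniformly over every bounded Donsker class, for $m$ up to $cn/\log n$. This is
the order at which empty cells appear. For unequal cells the threshold is
$n^{3/4}$, and it is sharp too. Strong dependence can bring it down to
$\sqrt n$. These facts come from a nonasymptotic expansion, uniform in the number
of iterations, in which Pearson's mean square contingency takes the place of the
number of constraints. With early stopping and coarser cells, raking is
efficient for every law and every $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The raking-ratio method with many cells}

\noindent The raking-ratio method of Deming and Stephan \cite{DS} reweights a
sample so that it reproduces known marginal frequencies. Each step rescales the
weights within the cells of one partition, and the $k$ partitions are visited
in turn. Finer partitions bring more information, but they also leave fewer
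observations in each cell. This paper determines how fine they can be.\smallskip

\noindent\textbf{Fixed partitions.} Ireland and Kullback \cite{IK} studied the
converged estimator of a fixed contingency table. Albertus and Berthet
\cite{AB} introduced the raking-ratio empirical process indexed by functions.
They proved a Gaussian approximation for fixed partitions and a fixed number $N$
of iterations, under entropy conditions. For $k=2$ they then let
$N\rightarrow+\infty$ in the Gaussian limit. Their constants grow exponentially
in $N$. Liu, Mehta, Pal and Harchaoui \cite{LMPH} obtained a risk bound that is
polynomial in $N$, for $k=2$. It requires $n\geqslant Cm\log n/p^{2}$, where $m$
is the number of cells and $p\leqslant1/m$ the smallest cell probability. Hence
$m$ stays below $n^{1/3}$.\smallskip

\noindent\textbf{Known marginal laws.} When entire marginal laws are known, an
efficient estimator must use more and more constraints. Bickel, Ritov and
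Wellner \cite{BRW} built one for two margins under the minorization
\begin{equation}\label{minor}
P(A\times B)\geqslant\gamma P_1(A)P_2(B),\qquad\gamma>0.
\end{equation}
It is a minimum chi-square adjustment over cells of probability much larger
than $n^{-1/2}$. Other constructions under (\ref{minor}) are due to Peng and
Schick \cite{PS}, and to Wang and Peng \cite{WP} who use $o(n^{1/4})$
constraints. In a related model, Duan, Lyu and Powell \cite{DLP} study the
concentration and scaling limit of large random matrices with independent
entries, rescaled to given margins.\smallskip

\noindent\textbf{Open question.} Is raking itself efficient when the marginal
laws are known, and how many cells can it absorb? The algorithm can be run as
long as no cell is empty, which allows about $n/\log n$ cells. We know of no
efficiency result for it between $\sqrt n$ and $n/\log n$.

\subsection{Statistical motivation}

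\noindent\textbf{The square-root barrier.} Adjusting a mean for $m$ covariates
creates a bias, given to first order by the covariance between residuals and
leverages. It is typically of order $m/n$, which is negligible only if
$m=o(\sqrt n)$; see Lei and Ding \cite{LD}. For marginal constraints the main
part of the leverage is a sum of functions of one margin each, so it is
orthogonal to the residuals. This removes the first term of the bias. To go
further one has to control the terms of order $(m/n)^j$. Near $m=n/\log n$ an
unbounded number of them could each exceed $n^{-1/2}$.\smallskip

\noindent\textbf{Contributions.} We control all these terms. The main part of
each of them vanishes when the cells of each partition are equiprobable. For
unequal cells the term of order $(m/n)^2$ survives. For raking run to
convergence, under a spectral gap, the outcome is as follows.

\begin{center}
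\begin{tabular}{|l|l|l|}
\hline
Dependence & Cells & Efficient if\\ \hline
bounded pairwise densities & equiprobable & $1/p\leqslant cn/\log n$\\ \hline
bounded pairwise densities & arbitrary & $1/p=o(n^{3/4})$\\ \hline
no density assumed, $k=2$ & arbitrary & $1/p\leqslant\sqrt n/(\log n)^{C}$\\ \hline
\end{tabular}
\end{center}

\noindent The first line is sharp up to the constant $c$, the second is sharp,
and the third is sharp up to the logarithm. The first two hold up to logarithms
for all nondegenerate Gaussian copulas. If the iterations are stopped early, no
hypothesis on $P$ is needed, so (\ref{minor}) and the restriction to two margins
can both be dropped from the problem of \cite{BRW}. All the limit theorems hold
for the process indexed by any bounded Donsker class.\smallskip

\noindent\textit{Remark A.} The tools are classical: tree expansions of implicit
equations, the moment method, and decoupling \cite{PG}. The linear term of our
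expansion is that of \cite{AB,LMPH}. Its link with alternating conditional
expectations \cite{BF} is in \cite{BRW}. Lemma~\ref{LemConv} is a local form of
the strong convexity argument of \cite{Car,EL}. The new steps are the
cancellation of the bias to all orders (Section~\ref{SecBias}) and the
comparison of every nonlinear term with the Rademacher process of the original
class (Section~\ref{SecFluct}).\smallskip

\noindent\textbf{Organization of the paper.} Section~\ref{SecDef} fixes the
notation. The expansion is stated in Section~\ref{SecGen}, the efficiency
theorem in Section~\ref{SecEff} and the lower bounds in Section~\ref{SecSharp}.
Sections~\ref{SecProofs} and~\ref{SecProofsLim} contain the proofs. Gaussian
copulas are treated in the Appendix.

\subsection{Information from $k$ finite partitions}\label{SecDef}

\noindent\textbf{The raked measure.} Let $X_1,\dots,X_n$ be independent with law
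$P$ on a measurable space $\X$, and let $\Pn$ be their empirical measure. Fix
$k\geqslant2$ and finite partitions $\A^{(1)},\dots,\A^{(k)}$ into cells of
positive, known probability. Put $\A^{(t+k)}=\A^{(t)}$, $\Pn^{(0)}=\Pn$ and
\[
\Pn^{(N)}(f)=\sum_{A\in\A^{(N)}}\frac{P(A)}{\Pn^{(N-1)}(A)}\Pn^{(N-1)}(f1_A),
\qquad\Pn^{(\infty)}=\lim_{N\rightarrow+\infty}\Pn^{(N)}.
\]
If a cell is empty, all these measures are set equal to $\Pn$. So is
$\Pn^{(\infty)}$ if the limit does not exist. Write
$\alpha_n^{(N)}=\sqrt n(\Pn^{(N)}-P)$ and $\alpha_n=\alpha_n^{(0)}$.\smallskip

\noindent\textbf{Projections.} Let $E_t$ be the conditional expectation given
$\A^{(t)}$ under $P$. Let $V$ be the sum of the ranges of $E_1,\dots,E_k$, and
$\Pi_V$ the orthogonal projection of $L_2(P)$ onto $V$. Set
\[
\phi_N=(I-E_1)\cdots(I-E_N),\qquad\phi_\infty=I-\Pi_V.
\]

\noindent\textbf{Parameters of the table.} Let $p$ be the smallest probability
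of a cell and $d=np$ the smallest expected count. The partitions are
\textit{balanced} if, within each of them, all cells have the same probability.
Put $\iota=0$ in this case and $\iota=1$ otherwise. Finally let
\[
\tau=\max_{1\leqslant i<j\leqslant k}\ \sum_{A\in\A^{(i)}}\sum_{B\in\A^{(j)}}
\frac{P(A\cap B)^2}{P(A)P(B)}.
\]
Thus $\tau-1$ is the largest Pearson mean square contingency of a pair of
margins, and $1\leqslant\tau\leqslant1/p$.

\section{Main results}

\subsection{Hypotheses}

Throughout, $\F$ is a pointwise measurable class of functions bounded by $M$, so
that suprema over $\F$ reduce to countable ones. With independent random signs
$\varepsilon_j$ let
\[
\mathcal R_n(\F)=\Big(\E\Big\Vert\frac1{\sqrt n}\sum_{j=1}^n\varepsilon_jf(X_j)
\Big\Vert_\F^2\Big)^{1/2}.
\]

\begin{hyp}[SG]
For some $\gamma\in(0,1]$ and all $\A^{(i)}$-measurable functions $v_i$, the
variances under $P$ satisfy
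$\mathbb V(v_1+\dots+v_k)\geqslant\gamma\sum_{i=1}^k\mathbb V(v_i)$.
\end{hyp}

\begin{hyp}[$L_\beta$]
For some $\beta\in(2,\infty]$, some $K_0\geqslant1$ and all $i\neq j$, the
function equal to $P(A\cap B)/(P(A)P(B))$ on $A\times B$, for $A\in\A^{(i)}$ and
$B\in\A^{(j)}$, has norm at most $K_0$ in $L_\beta(P\otimes P)$.
\end{hyp}

\noindent\textit{Remark B.} Suppose that $\A^{(i)}$ discretizes a variable
$Y_i$. If the inequality in (SG) holds for all square integrable functions
$v_i(Y_i)$, it holds for all discretizations. For $k=2$ this means that the
maximal correlation is less than one, which follows from (\ref{minor}). By
Jensen's inequality, $(L_\beta)$ holds for all discretizations if each pair
$(Y_i,Y_j)$ has a density in $L_\beta$ with respect to the product of its
marginals. Under $(L_\beta)$ we have $\tau\leqslant K_0^2$, whatever the number
of cells.

\subsection{General properties}\label{SecGen}

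We treat three cases together, by means of two numbers $\Lambda$ and $L$.
\begin{itemize}
\item[(a)] No hypothesis is made and $1\leqslant N<\infty$. Put $L=N+\log n$ and
$\Lambda=2^N$, or $\Lambda=2N$ if $k=2$.
\item[(b)] (SG) holds, either $k=2$ or $(L_\beta)$ holds, and
$1\leqslant N\leqslant\infty$. Put $L=\log n$ and $\Lambda=(\log n)^a$.
\item[(c)] (SG) and $(L_\infty)$ hold, and $1\leqslant N\leqslant\infty$. Put
$L=\log n$ and $\Lambda=1$.
\end{itemize}
The exponent $a$ and the constants $c,C$ depend only on $k$ and on those of
$\gamma,\beta,K_0$ that are assumed. Define the remainder $\mathbb D_n^{(N)}$ by
\[
\alpha_n^{(N)}(f)=\alpha_n(\phi_Nf)+\E\,\alpha_n^{(N)}(f)+\mathbb D_n^{(N)}(f).
\]

\begin{thm}\label{ThmMain}
In each of the cases (a), (b), (c), if $n\geqslant3$ and
$d\geqslant C\Lambda^4L$, then
\begin{align}
\sup_{f\in\F}\big|\E\,\alpha_n^{(N)}(f)\big|
&\leqslant CM\Big(\Lambda^4\frac{\tau}{\sqrt n}
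+\iota\,\Lambda^8\frac{\sqrt n}{d^2}\Big),\label{bias}\\
\sup_{f\in\F}\E\big|\mathbb D_n^{(N)}(f)\big|
&\leqslant\frac{CM\Lambda^4}{\sqrt d},\label{point}\\
\E\big\Vert\mathbb D_n^{(N)}\big\Vert_\F
&\leqslant C\Lambda^4\sqrt{\frac Ld}\,\mathcal R_n(\F)+\frac{CM}n.\label{unif}
\end{align}
Moreover, with probability at least $1-n^{-5}$ no cell is empty and, in cases
(b) and (c), the algorithm converges.
\end{thm}

\noindent\textit{Remark C.} In case (c) with balanced partitions, the bias of
$\Pn^{(N)}(f)$ is at most $CM/n$. This is uniform in the number of iterations
and in the number of cells, provided each cell expects $C\log n$ observations.
Most entries of the contingency table may then be empty. The bounds are
nonasymptotic, so they also cover categorical variables whose law changes with
$n$.

\subsection{Limiting process and efficiency}\label{SecEff}

Now $P$ is fixed, and known on $k$ sub-$\sigma$-fields
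$\mathcal G_1,\dots,\mathcal G_k$. The partitions
$\A^{(i)}=\A_n^{(i)}\subset\mathcal G_i$ depend on $n$ and satisfy
\begin{equation}\label{refine}
\E(g\,|\,\A_n^{(i)})\rightarrow\E(g\,|\,\mathcal G_i)\quad\text{in }L_2(P),
\qquad g\in L_2(P).
\end{equation}
For a real variable with a continuous law one can take the intervals between
its quantiles of order $j/m_n$, with $m_n\rightarrow+\infty$. These partitions
are balanced. Let $\Pi$ be the orthogonal projection onto the closure of
$L_2(\mathcal G_1)+\dots+L_2(\mathcal G_k)$, and let $\mathbb G$ be the
$P$-Brownian bridge.

\begin{thm}\label{ThmEff}
Let $\F$ be $P$-Donsker and assume (\ref{refine}). Let $N_n\rightarrow+\infty$,
the value $N_n=\infty$ being allowed in cases (b) and (c). Assume that one of
the three cases holds with fixed constants, and that
\begin{equation}\label{cond}
d\geqslant C\Lambda^8L,\qquad\Lambda^4\tau/\sqrt n\rightarrow0,\qquad
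\iota\,\Lambda^8\sqrt n/d^2\rightarrow0.
\end{equation}
Then $\alpha_n^{(N_n)}(f)=\alpha_n(f-\Pi f)+o_{\mathbb P}(1)$ for each
$f\in\F$, and $\alpha_n^{(N_n)}$ converges weakly in $\ell^\infty(\F)$ to
$\{\mathbb G(f-\Pi f):f\in\F\}$. This applies in each of the following
situations.
\begin{itemize}
\item[(i)] (SG) and $(L_\infty)$ hold. Either the partitions are balanced with
at most $cn/\log n$ cells each, or $n^{3/4}p\rightarrow+\infty$.
\item[(ii)] (SG) and $(L_\beta)$ hold. Either the partitions are balanced with
at most $n/(\log n)^C$ cells each, or $n^{3/4}p\geqslant(\log n)^C$. If $k=2$,
then $(L_\beta)$ can be replaced with $\tau\leqslant\sqrt n/(\log n)^C$.
\item[(iii)] $P$ is arbitrary, $N_n=o(\log n)$, and
$p\geqslant n^{-1/2+\delta}$ for some $\delta>0$.
\end{itemize}
\end{thm}

\noindent For known marginal laws this limit is optimal. The following was
proved in \cite{BRW} for $k=2$ under (\ref{minor}).

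\begin{pro}\label{ProTangent}
Let $P$ be any law on a product space, with coordinates $Y_0,\dots,Y_k$, and let
$\mathcal G_i=\sigma(Y_i)$. In the model of all laws under which
$Y_1,\dots,Y_k$ have the same marginals as under $P$, the efficient influence
function of $P(f)$ is $f-\Pi f$, for every bounded $f$.
\end{pro}

\noindent Hence the estimators of Theorem~\ref{ThmEff} are regular and attain
the bound of the convolution theorem; see \cite[Section 25.3]{vdV}.

\subsection{The case of two marginals: sharpness}\label{SecSharp}

\begin{thm}\label{ThmSharp}
Let $k=2$, $\X=[0,1]^2$, $m=m_n\rightarrow+\infty$ and $\delta>0$.
\begin{itemize}
\item[(i)] If a partition has $m\geqslant(1+\delta)n/\log n$ equiprobable cells,
then one of them is empty with probability tending to one.
\item[(ii)] Let $P$ be uniform and
$f(y_1,y_2)=\mathrm{sign}(y_1-\frac12)\,\mathrm{sign}(y_2-\frac12)$. On each
axis, cut $[0,\frac12)$ into $m$ equal intervals and $[\frac12,1]$ into $2m$
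equal intervals. If $m\leqslant n^{1-\delta}$, then
\[
\E\,\alpha_n^{(\infty)}(f)=-(2+o(1))\frac{m^2}{n^{3/2}}+O(n^{-1/2}).
\]
\item[(iii)] Let $P$ be the average of the uniform laws on the square and on
its diagonal, and let $f$ be the indicator of the diagonal. Cut each axis into
$m$ equal intervals. If $m\leqslant n^{1-\delta}$, then
\[
\E\,\alpha_n^{(\infty)}(f)=(1+o(1))\frac m{6\sqrt n}.
\]
\end{itemize}
\end{thm}

\noindent\textit{Remark D.} In (ii) and (iii) the centered estimator remains
efficient, by (\ref{point}). In the range $m\leqslant n^{1-\delta}$, raking is
therefore efficient if and only if $m=o(n^{3/4})$ in (ii), and if and only if
$m=o(\sqrt n)$ in (iii). In (ii) the margins are independent, and the cell
probabilities differ only by a factor two. In (iii) the minorization
(\ref{minor}) holds and $\tau=(m+3)/4$. Thus both terms of (\ref{bias}) are
needed. We do not claim that the powers of $\Lambda$ are optimal.

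\section{Proofs of general results}\label{SecProofs}

Constants may change from line to line. Since $n\geqslant d\geqslant C$, we can
assume that $n$ is large and $p\geqslant1/n$. We use symmetrization, the
contraction principle, and the Sudakov--Fernique and Hoffmann-J\o rgensen
inequalities, as found in \cite{LT,VW}. We also use the matrix Chernoff bounds
\cite[Theorem 5.1.1]{Tr}. If $S$ is a sum of independent positive semidefinite
$D\times D$ matrices of norm at most $R$, then
\begin{equation}\label{chernoff}
\E\Vert S\Vert\leqslant2\Vert\E S\Vert+R\log D.
\end{equation}
If moreover $\E S=I$, then the spectrum of $S$ lies in $[1/2,2]$ with
probability at least $1-2De^{-1/(8R)}$.

\subsection{Raking formulas}

Remove from $\X$ the null atoms of the partition generated by all the cells. At
most $n^k$ atoms remain, and all kernels below are constant on products of
atoms. A kernel $T$ acts on a signed measure by
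$T\nu(x)=\int T(x,y)\nu(dy)$, and on a function by $Tg=T(gP)$. The kernel
$E_t(x,y)$ equals $1/P(A)$ if $x,y$ lie in the same cell $A\in\A^{(t)}$, and
$0$ otherwise.

If no cell is empty, then $\Pn^{(N)}=e^{H_N}\Pn$, where $H_0=0$ and
\begin{equation}\label{Psi}
H_N=\Psi_N(H_{N-1}),\qquad\Psi_N(h)=h-\log E_N(e^h\Pn).
\end{equation}
Put $\xi=\Pn-P$, and replace $\Pn$ with $P+z\xi$. We look for formal power
series $h_N=\sum_{J\geqslant1}z^Jh_{N,J}$ such that $h_0=0$ and
\begin{equation}\label{formal}
h_N-h_{N-1}\text{ is }\A^{(N)}\text{-measurable},\qquad
E_N\big(e^{h_N}(P+z\xi)\big)=1.
\end{equation}
Write $e^{h_t}(P+z\xi)=(1+h_t)P+\Gamma_t$, that is,
\[
\Gamma_t=(e^{h_t}-1-h_t)P+ze^{h_t}\xi.
\]
Then (\ref{formal}) is equivalent to $h_N=(I-E_N)h_{N-1}-E_N\Gamma_N$, hence to
\begin{equation}\label{fix}
h_N=-\sum_{t=1}^NK_{N,t}\Gamma_t,\qquad K_{N,t}=(I-E_N)\cdots(I-E_{t+1})E_t.
\end{equation}
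The coefficient $\Gamma_{t,J}$ of $z^J$ in $\Gamma_t$ involves only
$h_{t,1},\dots,h_{t,J-1}$. So (\ref{fix}) defines the series by induction on
$J$. Let $g_{N,J}$ be the coefficient of $z^J$ in $e^{h_N}$. The coefficient of
$z^J$ in $e^{h_N}(P+z\xi)$ is the signed measure
\[
U_{N,J}=g_{N,J}P+g_{N,J-1}\xi=h_{N,J}P+\Gamma_{N,J},\qquad J\geqslant1.
\]
Put $\Pi_N=\sum_{t\leqslant N}K_{N,t}=I-(I-E_N)\cdots(I-E_1)$. Then
\begin{equation}\label{linear}
h_{N,1}=-\Pi_N\xi,\qquad U_{N,1}(f)=\xi(f-\Pi_N^*f)=\xi(\phi_Nf).
\end{equation}

\subsection{The linearized iteration}

Let $\tn T$ be the larger of $\sup_x\int|T(x,y)|dP(y)$ and
$\sup_y\int|T(x,y)|dP(x)$. This norm is submultiplicative and dominates the
operator norms on $L_1$, $L_2$ and $L_\infty$. The \textit{colour} of $E_t$ is
$t$ modulo $k$. A \textit{word} is an expression of one of two kinds:
\begin{itemize}
\item a nonempty product of operators $E_i$;
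\item a product $E_iE_jGE_{i'}E_{j'}$, where $i,j$ are distinct colours, so are
$i',j'$, and $G$ is a linear combination of words of the first kind with
$\tn G\leqslant1$.
\end{itemize}
A word is \textit{local}, of colour $i$, if it is a product of copies of $E_i$.

\begin{lem}\label{LemWord}
Every word $T$ satisfies $\tn T\leqslant1$ and $|T(x,y)|\leqslant1/p$, and both
$T1$ and $T^*1$ are constant. If $T_1,\dots,T_r$ are words or adjoints of words,
not all local of one colour, then
\begin{equation}\label{cycle}
\int|T_1(x_1,x_2)T_2(x_2,x_3)\cdots T_r(x_r,x_1)|\,dP^{\otimes r}\leqslant\tau.
\end{equation}
\end{lem}

\begin{proof}
The first claims follow from $\tn{E_i}=1$, $E_i(x,y)\leqslant1/p$ and $E_i1=1$.
Replace each kernel $G$ with its absolute value. The integral is then at most
the trace of a product of nonnegative kernels of norm at most one. Read
cyclically, this product has at least two places where adjacent factors $E_i$,
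$E_j$ differ in colour. Since $E_i=E_iE_i$, the trace can be written
$\mathrm{tr}(E_iE_jSE_{i'}E_{j'}S')$, with $i\neq j$, $i'\neq j'$ and
contractions $S,S'$ of $L_2(P)$. The squared Hilbert--Schmidt norm of $E_iE_j$
is the double sum in the definition of $\tau$. The Cauchy--Schwarz inequality
concludes.
\end{proof}

\begin{lem}\label{LemGap}
Assume (SG). There is $\rho=\rho(k,\gamma)\in(0,1)$ such that, for $v\in V$,
\begin{equation}\label{gap}
\Vert v\Vert_2\leqslant C\max_i\Vert E_iv\Vert_2,\qquad
\Vert v\Vert_\infty\leqslant\frac C{\sqrt p}\Vert v\Vert_2,\qquad
\Vert Wv\Vert_2\leqslant C\rho^j\Vert v\Vert_2.
\end{equation}
Here $W$ is any product of $j$ factors $I-E_t$ with consecutive indices, in
increasing or decreasing order.
\end{lem}

\begin{proof}
By (SG) we can write $v=\sum_iv_i$ with $E_iv_i=v_i$ and
$\sum_i\Vert v_i\Vert_2\leqslant\sqrt{k/\gamma}\,\Vert v\Vert_2$. The first
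bound follows from $\Vert v\Vert_2^2=\sum_i\langle E_iv,v_i\rangle$, and the
second from $\Vert v_i\Vert_\infty\leqslant p^{-1/2}\Vert v_i\Vert_2$. Number the
colours in any order, and set $w_0=v$ and $w_i=(I-E_i)w_{i-1}\in V$. Since
$E_iw_i=0$,
\[
\Vert E_iv\Vert_2^2\leqslant\Vert v-w_i\Vert_2^2\leqslant
k\sum_{l=1}^k\Vert w_{l-1}-w_l\Vert_2^2=k(\Vert v\Vert_2^2-\Vert w_k\Vert_2^2).
\]
With the first bound this gives
$\Vert w_k\Vert_2^2\leqslant(1-c)\Vert v\Vert_2^2$, whence the third.
\end{proof}

\begin{lem}\label{LemLambda}
Let $N_0\geqslant1$. The operators $K_{N,t}$, $t\leqslant N\leqslant N_0$, are
countable linear combinations of words with the following two properties.
\begin{itemize}
\item[(1)] The local terms of $K_{N,t}$ add up to $E_t$ if $N-t<k$, and to $0$
otherwise.
\item[(2)] For each $N$, the absolute values of all coefficients of
$K_{N,1},\dots,K_{N,N}$ add up to at most $\Lambda$.
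\end{itemize}
One can take $\Lambda=2^{N_0}$ in general, $\Lambda=2N_0$ if $k=2$,
$\Lambda=C(\log n)^a$ under (SG) and $(L_\beta)$, and $\Lambda=C$ under (SG) and
$(L_\infty)$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Expanding $K_{N,t}$ gives $2^{N-t}$ words. The local ones add
up to $(I-E_t)^{\lfloor(N-t)/k\rfloor}E_t$. If $k=2$, then $E_{N+1}=E_{N-1}$,
and induction gives $K_{N,t}=\pm(E_{N-1}\cdots E_t-E_N\cdots E_t)$ for $N>t$.
This settles the first two cases.\smallskip

\noindent\textbf{Step 2.} Assume (SG) and $(L_\beta)$. For $s>t$ let
\[
G_{s,t}=K_{s-1,t}-K_{s,t}=E_s(I-E_{s-1})\cdots(I-E_{t+1})E_t.
\]
By (\ref{gap}), the $L_2$ operator norm of $G_{s,t}$ is at most $C\rho^{s-t}$,
and $K_{N,t}=\sum_{s>N}G_{s,t}$. If $s-t>k$, then $E_sK_{s-k,t}=0$. This gives
the first identity below, and the second is its mirror image:
\begin{equation}\label{rec}
G_{s,t}=-\sum_{s-k<s'<s}E_sG_{s',t}=-\sum_{t<t'<t+k}G_{s,t'}E_t.
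\end{equation}
For distinct colours, $(L_\beta)$ gives
$\Vert E_iE_jv\Vert_\beta\leqslant K_0\Vert v\Vert_2$. Jensen's inequality gives
$|E_iE_jv|^{q/2}\leqslant E_iE_j|v|^{q/2}$ for $q\geqslant2$. Hence
$\Vert E_iE_jv\Vert_{q\beta/2}\leqslant K_0\Vert v\Vert_q$.

Let $l\geqslant1$ be the least integer such that
$q=2(\beta/2)^l\geqslant\log n$. Then $l\leqslant C\log\log n$, and $l=1$ if
$\beta=\infty$. An $\A^{(s)}$-measurable function satisfies
$\Vert v\Vert_\infty\leqslant p^{-1/q}\Vert v\Vert_q\leqslant e\Vert v\Vert_q$.
If $s-t>lk$, apply the first identity of (\ref{rec}) $l$ times. This writes
$G_{s,t}$ as a sum of at most $k^l$ terms
$\pm E_sE_{s_1}\cdots E_{s_l}G_{s_l,t}$, in which $s_l\geqslant s-lk$ and
consecutive colours differ. The operator norm of $G_{s,t}$ on $L_\infty$ is
therefore at most $C^l\rho^{s-t}$. If $s-t\leqslant lk$, the same follows from
the trivial bound $2^{s-t}$. The adjoint is treated with the second identity.
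Thus $\tn{G_{s,t}}\leqslant C^l\rho^{s-t}$.\smallskip

\noindent\textbf{Step 3.} If $s-t<2k$, expand $G_{s,t}$ into at most $4^k$
words. A local word occurs only if $s=t+k$, and then it is $E_t$ with
coefficient one. If $s-t\geqslant2k$, the two identities (\ref{rec}) give
\[
G_{s,t}=\sum_{s-k<s'<s}\ \sum_{t<t'<t+k}E_sE_{s'}G_{s',t'}E_{t'}E_t.
\]
This is a combination of words of the second kind, of total weight at most
$C^l\rho^{s-t}$. Summing over $t\leqslant N<s$ gives (1), and (2) with
$\Lambda=C^l$.
\end{proof}

\noindent\textbf{Standing assumptions.} Until Lemma~\ref{LemConv} included,
$\Lambda\geqslant1$ is a constant given by Lemma~\ref{LemLambda}, $L$ is an
integer, and
\begin{equation}\label{standing}
N\leqslant N_0\leqslant L,\qquad L\geqslant3\log n,\qquad
d\geqslant C_0\Lambda^4L,\qquad\vartheta=2\sqrt{L/d}.
\end{equation}
The constant $C_0$ is large, so $\Lambda^2\vartheta$ is as small as we wish.

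\subsection{Tree integrals and their moments}

Consider a rooted plane tree with a variable $x_v\in\X$ at each vertex $v$. Each
edge $e$, from a parent $v$ to a child $w$, carries a word $T_e(x_v,x_w)$.
Exactly $J$ vertices are called \textit{random}, and every other vertex, except
possibly the root $o$, has at least two children. The associated \textit{tree
integral of degree} $J$ is the integral of $f(x_o)\prod_eT_e$, against $\xi$ at
the random vertices and against $P$ at the others.

Substitute (\ref{fix}) into itself and expand the exponentials. A vertex with
$j$ children gets the factor $1/j!$. Each edge involves a sum over a time $t$
and a word, of total weight at most $\Lambda$. All leaves are random, so there
are fewer than $2J$ edges, and at most $64^J$ marked trees. Therefore
\begin{equation}\label{trees}
\begin{gathered}
U_{N,J}(f)\text{ is a linear combination of tree integrals of degree }J,\\
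\text{with deterministic coefficients of total weight at most }(64\Lambda^2)^J.
\end{gathered}
\end{equation}
The same holds for $h_{N,J}(x)$ and $g_{N,J}(x)$, with no factor $f$ and a
nonrandom root whose variable is frozen at $x$. We always order the vertices so
that parents precede their children.\smallskip

\noindent\textbf{Coincidences.} Write $\xi=n^{-1}\sum_j\eta_j$ with
$\eta_j=\delta_{X_j}-P$. For a set $B$ of vertices, the tensor power of $\eta_j$
on $\X^B$ is
\begin{equation}\label{eta}
\eta_j^B=\sum_{S\subset B}(-1)^{|B\setminus S|}\,
\delta_{X_j}^{\otimes S}\otimes P^{\otimes(B\setminus S)}.
\end{equation}
Call a probability law on $\X^B$ \textit{admissible} if all its one-dimensional
marginals are $P$. The mean $\bar\eta^B=\E\eta_j^B$ is a signed sum of $2^{|B|}$
admissible laws, and $\bar\eta^B=0$ if $|B|=1$.

Group the terms of a tree integral according to the partition
$\pi=\{B_1,\dots,B_r\}$ of its random vertices by equal indices:
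\begin{equation}\label{parts}
\xi^{\otimes J}=\sum_\pi n^{-J}\sum_{j_1,\dots,j_r\text{ distinct}}\
\bigotimes_{l=1}^r\eta_{j_l}^{B_l}.
\end{equation}
Put $u=u(\pi)=J-r$. Then $\pi$ has at least $J-2u$ singletons. At most $2^JJ^u$
partitions have a given value of $u$: choose the $u$ elements that are not
first in their block, then the first element of the block of each. Consequently,
for $i\geqslant0$,
\begin{equation}\label{sum}
\sum_\pi d^{-u}\,\theta^{(i-2u)_+}\leqslant4^J\theta^i
\qquad\text{if }J/d\leqslant\theta^2\leqslant1.
\end{equation}

\noindent\textbf{Configurations.} Take a rooted forest whose edges carry words.
Freeze the variables of some vertices, including all roots. Delete some of the
edges that lead from a parent to a frozen child. Partition the vertices that are
not frozen into blocks. We call the result a \textit{configuration}. Its
\textit{excess} $\kappa$ is the number of remaining edges minus the number of
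blocks.

\begin{lem}\label{LemMoment}
(1) If the blocks of a configuration carry independent admissible laws, then the
integral of $\prod_e|T_e|$ is at most $p^{-\kappa}$.

\noindent(2) Select blocks $B_1,\dots,B_r$ of total size at most $J$, of which
$r_1$ are singletons. Give fixed admissible laws to the other blocks, with
product $\mu$. For $I\subset\{1,\dots,n\}$ let
\[
Z=n^{-r}\sum_{j_1,\dots,j_r\in I\text{ distinct}}\int\prod_eT_e\
d\Big(\mu\otimes\bigotimes_{l=1}^r\eta_{j_l}^{B_l}\Big).
\]
If $q\geqslant2$ is even and $qJ\leqslant d/2$, then
$(\E Z^q)^{1/q}\leqslant8^Jp^{-\kappa}(qJ/d)^{r_1/2}$.
\end{lem}

\begin{proof}
(1) For each block, keep the edge that leads to its first vertex. Bound the
$\kappa$ other edges by $1/p$. Integrate the blocks in decreasing order of their
first vertices. When a block is reached, the only remaining factor that involves
it is its own kept edge, whose other end is outside the block. This factor
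integrates to at most one.

(2) Expand $Z^q$ over $q$ copies of the configuration. Merge the $qr$ selected
blocks into classes according to equal indices, and let $qr-w$ be the number of
classes. There are at most $2^{qJ}(qJ)^w$ such patterns, each with at most
$n^{qr-w}$ choices of indices. The expectation vanishes unless every selected
singleton is merged with another block, which forces $w\geqslant qr_1/2$. The
merged configuration has excess $q\kappa+w$. By (\ref{eta}) and (1), each
expectation is at most $2^{qJ}p^{-q\kappa-w}$ in absolute value. Hence
\[
\E Z^q\leqslant4^{qJ}p^{-q\kappa}\sum_{w\geqslant qr_1/2}(qJ/d)^w
\leqslant2\cdot4^{qJ}p^{-q\kappa}(qJ/d)^{qr_1/2}.\qedhere
\]
\end{proof}

\subsection{Truncation of the series}

We do not need the formal series to converge. Its first $L$ terms suffice.

\begin{lem}\label{LemTrunc}
There is an event $\Omega_n$ of probability at least $1-2n^{-6}$ on which no
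cell is empty and $\Vert H_N\Vert_\infty\leqslant1/2$ for all $N\leqslant N_0$.
Moreover, in total variation norm,
\[
\E\Big\Vert\Pn^{(N)}-P-\sum_{J=1}^LU_{N,J}\Big\Vert_{TV}\leqslant Cn^{-3}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} For $J\leqslant L$ take $q=2\lceil L/J\rceil$. Then
$2L\leqslant qJ\leqslant4L$ and $n^{1/q}\leqslant e^J$. Consider a tree integral
with frozen root, and view its other nonrandom vertices as singleton blocks with
law $P$. The term of (\ref{parts}) indexed by $\pi$ is $n^{-u}Z$, with excess
$\kappa=u$. By Lemma~\ref{LemMoment} its $L_q$ norm is at most
$8^Jd^{-u}\vartheta^{(J-2u)_+}$. Use (\ref{sum}) and (\ref{trees}), and bound
the $q$-th power of a maximum over $n^k$ atoms by a sum. This gives
\begin{equation}\label{supmom}
\big(\E\Vert h_{N,J}\Vert_\infty^q\big)^{1/q}
+\big(\E\Vert g_{N,J}\Vert_\infty^q\big)^{1/q}
\leqslant(C\Lambda^2\vartheta)^J\leqslant(16e^2)^{-J}.
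\end{equation}
Let $\Omega_n$ be the event that $\Vert h_{N,J}\Vert_\infty\leqslant16^{-J}$ for
all $N\leqslant N_0$ and $J\leqslant L$, and that
$1/2\leqslant\Pn(A)/P(A)\leqslant2$ for all cells. By the Markov and Chernoff
inequalities,
$\mathbb P(\Omega_n^c)\leqslant L^2e^{-4L}+2kne^{-d/8}\leqslant2n^{-6}$.\smallskip

\noindent\textbf{Step 2.} Work on $\Omega_n$. The polynomial
$\tilde h_N(z)=\sum_{J\leqslant L}z^Jh_{N,J}$ is bounded by $1$ for complex
$|z|\leqslant8$, and $\tilde h_N:=\tilde h_N(1)$ is bounded by $1/15$. Apply
Cauchy's estimates to the two entire functions that multiply $P$ and $\Pn$ in
\[
e^{\tilde h_N(z)}(P+z\xi)=(1-z)e^{\tilde h_N(z)}P+ze^{\tilde h_N(z)}\Pn.
\]
We get the inequality between measures
\begin{equation}\label{cauchy}
\Big|e^{\tilde h_N}\Pn-P-\sum_{J=1}^LU_{N,J}\Big|\leqslant C8^{-L}(P+\Pn).
\end{equation}
By (\ref{formal}) we have $E_NU_{N,J}=0$. So
$\Vert E_N(e^{\tilde h_N}\Pn)-1\Vert_\infty\leqslant C8^{-L}$, and
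$\Vert\Psi_N(\tilde h_N)-\tilde h_N\Vert_\infty\leqslant C8^{-L}$. The map
$\Psi_N$ is $2$-Lipschitz for the supremum norm. Also
$\Psi_N(\tilde h_{N-1})=\Psi_N(\tilde h_N)$, because
$\tilde h_N-\tilde h_{N-1}$ is $\A^{(N)}$-measurable. Hence, by (\ref{Psi}),
\[
\Vert H_N-\tilde h_N\Vert_\infty\leqslant
2\Vert H_{N-1}-\tilde h_{N-1}\Vert_\infty+C8^{-L}.
\]
As $N\leqslant L$, we obtain
$\Vert H_N-\tilde h_N\Vert_\infty\leqslant C4^{-L}\leqslant Cn^{-4}$. This
bounds $H_N$. With (\ref{cauchy}), it also bounds the total variation norm in
the statement by $Cn^{-4}$ on $\Omega_n$. That norm is always at most
$2+3\sum_{J=0}^L\Vert g_{N,J}\Vert_\infty$, which is bounded in $L_2$ by
(\ref{supmom}). The Cauchy--Schwarz inequality on $\Omega_n^c$ concludes.
\end{proof}

\subsection{The bias}\label{SecBias}

\begin{lem}\label{LemBias}
If $P(f)=0$ and $|f|\leqslant M$, then
\begin{equation}\label{biasU}
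\sum_{J=1}^L|\E U_{N,J}(f)|\leqslant
CM\big(\Lambda^4\tau/n+\iota\Lambda^8/d^2\big).
\end{equation}
Moreover, for $i=1,2$,
\begin{equation}\label{tail}
\sum_{2i<J\leqslant L}|\E U_{N,J}(f)|\leqslant CM(\Lambda^4/d)^{i+1}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} Take the expectation of a tree integral in (\ref{parts}). Only
partitions without singletons remain, so $J\geqslant2$ and $2u\geqslant J$. Such
a partition has the coefficient $n^{-J}n(n-1)\cdots(n-r+1)\leqslant n^{-u}$.
Expand each $\bar\eta^B$ by (\ref{eta}), and identify the vertices of each set
$S$. We obtain, with signs, at most $2^J$ \textit{graph integrals}. Each is the
integral of $f(x_o)\prod_eT_e$ over a connected multigraph whose vertices carry
independent variables of law $P$.

A spanning tree of this graph leaves out $u'\leqslant u$ edges. By
Lemma~\ref{LemWord} the graph integral is at most $Mp^{-u}$ in absolute value.
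If $J>2i$, then $2u\geqslant\max(J,2i+2)$. So (\ref{trees}), and (\ref{sum})
with $\theta^2=J/d$, give
\[
|\E U_{N,J}(f)|\leqslant M(C\Lambda^2)^J(J/d)^{\max(J,2i+2)/2}.
\]
Summing over $J$ under (\ref{standing}) proves (\ref{tail}).\smallskip

\noindent\textbf{Step 2.} Call the graph \textit{plain} if each of its cycles,
loops and double edges included, consists of local words of a single colour.
Suppose that some cycle does not. Extend it to a connected spanning subgraph
with no other cycle, and bound the $u'-1$ remaining edges by $1/p$. The trees
hanging from the cycle integrate to at most one. The cycle integrates to at most
$\tau$, by (\ref{cycle}). After multiplication by $n^{-u}$, the graph integral
is thus at most $M(\tau/n)d^{1-u}$. By (\ref{trees}) and (\ref{sum}), the graphs
that are not plain contribute at most
\[
\frac{M\tau}n\sum_{J=2}^L(C\Lambda^2)^J\,d\,(J/d)^{J/2}
\leqslant\frac{CM\Lambda^4\tau}n.
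\]

\noindent\textbf{Step 3.} Fix a spanning tree of a plain graph. Any other edge
is local, of some colour $i$, and its ends are joined in the spanning tree by
local edges of colour $i$. Wherever the product over the spanning tree is not
zero, both ends therefore lie in one cell $A\in\A^{(i)}$, and the edge equals
$1/P(A)$.

If the partitions are balanced, these factors are constants. Integrate the
spanning tree from its leaves to the root. By Lemma~\ref{LemWord} each
integration produces a constant. The graph integral is therefore a multiple of
$P(f)$, and it vanishes. This proves (\ref{biasU}) when $\iota=0$.\smallskip

\noindent\textbf{Step 4.} When $\iota=1$, (\ref{tail}) leaves only $J=2$ to
consider. We have $\Gamma_{t,2}=\frac12h_{t,1}^2P+h_{t,1}\xi$. By (\ref{linear})
and $\Pi_t1=1$, its mean is $\psi_tP$, where
\begin{equation}\label{psi}
\psi_t(x)=\frac1n\Big(\frac12(\Pi_t\Pi_t^*)(x,x)-\Pi_t(x,x)+\frac12\Big).
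\end{equation}
Hence $\E U_{N,2}=y_NP$, with $y_N=\psi_N-\sum_{t\leqslant N}K_{N,t}\psi_t$.
Equivalently,
\[
y_N=(I-E_N)(y_{N-1}+\psi_N-\psi_{N-1}),\qquad y_0=\psi_0=0.
\]
By Lemma~\ref{LemLambda}, $\Pi_t$ is $\sum_{i\leqslant\min(t,k)}E_i$ plus
nonlocal words of total weight at most $\Lambda$. So (\ref{cycle}) gives
\[
\Vert\psi_t-\psi_t^0\Vert_{L_1(P)}\leqslant\frac{C\Lambda^2\tau}n,\qquad
\psi_t^0(x)=-\frac1{2n}\sum_{i\leqslant\min(t,k)}E_i(x,x).
\]
The increment $\psi_N^0-\psi_{N-1}^0$ is $\A^{(N)}$-measurable, so $\psi^0$
contributes nothing to $y_N$. It follows that
$\Vert y_N\Vert_{L_1(P)}\leqslant C\Lambda^3\tau/n$.
\end{proof}

\subsection{The fluctuations}\label{SecFluct}

\begin{lem}\label{LemFluct}
For $2\leqslant J\leqslant L$ and $f\in\F$,
\begin{align*}
\sqrt n\,\E\Vert U_{N,J}-\E U_{N,J}\Vert_\F
&\leqslant(C\Lambda^2)^J\vartheta^{J-1}\mathcal R_n(\F),\\
\sqrt n\,\E|U_{N,J}(f)-\E U_{N,J}(f)|
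&\leqslant(C\Lambda^2)^J(2J/d)^{(J-1)/2}M.
\end{align*}
\end{lem}

\begin{proof}
\textbf{Step 1.} Fix a tree integral and a partition $\pi$ in (\ref{parts}).
Number its blocks in the order of their first vertices. For distinct indices the
measures $\eta_{j_l}^{B_l}$ are independent. Their product minus its mean is
therefore
\[
\sum_{b=1}^r\Big(\bigotimes_{l<b}\bar\eta^{B_l}\Big)\otimes
\big(\eta_{j_b}^{B_b}-\bar\eta^{B_b}\big)\otimes
\Big(\bigotimes_{l>b}\eta_{j_l}^{B_l}\Big).
\]
Fix $b$. The term vanishes if one of $B_1,\dots,B_{b-1}$ is a singleton.
Otherwise the number $r_1$ of singletons among $B_{b+1},\dots,B_r$ satisfies
\begin{equation}\label{single}
r_1\geqslant(J-1-2u)_+.
\end{equation}
The term does not depend on $j_1,\dots,j_{b-1}$. Summing over these indices
gives a constant factor, at most $n^{b-1}$.\smallskip

\noindent\textbf{Step 2.} Put each index in a random set $I$, independently and
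with probability $1/J$. The event that $j_b\in I$ and
$j_{b+1},\dots,j_r\notin I$ has the same probability for all distinct indices,
and this probability is at least $1/(eJ)$. By Jensen's inequality we may, at the
cost of a factor $eJ$, restrict the sum in this way for a fixed set $I$.

Condition on $(X_j)_{j\notin I}$ and symmetrize. Expand $\bar\eta^{B_l}$ for
$l<b$, and $\eta_{j_b}^{B_b}$, by (\ref{eta}). Up to a factor $C^J$, it remains
to bound
\begin{equation}\label{goal}
n^{-u-1}\,\E\Big\Vert\sum_{j\in I}\varepsilon_jY(f,X_j)\Big\Vert_\F.
\end{equation}
Here $Y(f,x)$ is the integral of $f(x_o)\prod_eT_e$ in which
\begin{itemize}
\item the blocks $B_l$ with $l<b$, and the nonrandom vertices viewed as
singleton blocks, carry fixed admissible laws;
\item the block $B_b$ carries
$\delta_x^{\otimes S}\otimes P^{\otimes(B_b\setminus S)}$, for some
$S\subset B_b$;
\item the blocks $B_l$ with $l>b$ carry
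$n^{-(r-b)}\sum\bigotimes_{l>b}\eta_{j_l}^{B_l}$, the sum being over distinct
indices outside $I$.
\end{itemize}

\noindent\textbf{Step 3.} Let $D_0=B_b$. As long as $D_i$ does not contain the
root, let $D_{i+1}$ be the block containing the parent of the first vertex of
$D_i$, and call the edge between these two vertices a \textit{link}. The first
vertices decrease strictly. So the chain ends at the block $D_s$ of the root,
and $D_1,\dots,D_s$ all carry fixed admissible laws.

Let $\omega$ collect $x$ and the variables of $D_0,\dots,D_s$. Let $\mu$ be its
law when $x$ has law $P$ and these blocks are independent. Let $w(\omega)$ be
the product of the $s$ links. Integrating along the chain, from either end,
shows that the marginals of $x$ and of $x_o$ under $|w|\mu$ are both dominated
by $P$. Their two deficits have the same mass. Add, on a disjoint copy of
$\X^2$, the product of the deficits divided by this mass if it is not zero. We
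obtain a probability law $\mu'$ under which $x$ and $x_o$ both have law $P$.

Let $Z(\omega)$ be the integral of the edges other than the links, with
$D_0,\dots,D_s$ frozen at $\omega$. Put $\sigma=\mathrm{sign}(w)Z$, and
$\sigma=0$ on the added copy. Given $(X_j)_{j\notin I}$, we have
\[
Y(f,x)=\E_{\mu'}\big(\sigma(\omega)f(x_o)\,\big|\,x\big)\qquad P\text{-a.s.}
\]
If the tree has $v$ vertices, the configuration that defines $Z$ has $v-1-s$
edges and $v-u-(s+1)$ blocks. Its excess is $u$. So Lemma~\ref{LemMoment} gives,
for each fixed $\omega$,
\begin{equation}\label{sigma}
(\E|\sigma(\omega)|^q)^{1/q}\leqslant8^Jp^{-u}(qJ/d)^{r_1/2}.
\end{equation}

\noindent\textbf{Step 4.} Let $\omega_j$, $j\in I$, be independent with law
$\mu'$, and independent of $(X_j)_{j\notin I}$. Their coordinates $x$ can serve
as the $X_j$, $j\in I$. Their root coordinates $X_j'$ are also independent with
law $P$. By Jensen's inequality, the contraction principle and the
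Cauchy--Schwarz inequality,
\begin{align*}
\E\Big\Vert\sum_{j\in I}\varepsilon_jY(f,X_j)\Big\Vert_\F
&\leqslant\E\Big\Vert\sum_{j\in I}\varepsilon_j\sigma(\omega_j)f(X_j')\Big\Vert_\F\\
&\leqslant\Big(\E\max_{j\in I}\sigma(\omega_j)^2\Big)^{1/2}\sqrt n\,\mathcal R_n(\F).
\end{align*}
Use (\ref{sigma}) with $q=2\lceil L/J\rceil$, for which the maximum costs a
factor $n^{1/q}\leqslant e^J$. Then $\sqrt n$ times (\ref{goal}) is at most
$C^Jd^{-u}\vartheta^{r_1}\mathcal R_n(\F)$.

For a single function, the middle expectation above is at most
$M(n\E\sigma^2)^{1/2}$. Taking $q=2$, we get the bound
$C^Jd^{-u}(2J/d)^{r_1/2}M$ instead. In both cases we conclude by summing over
$b$, $\pi$ and the trees, with (\ref{single}), (\ref{sum}) and (\ref{trees}).
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

We first show that the late iterations change almost nothing.

\begin{lem}\label{LemConv}
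Assume (SG), (\ref{standing}) and $N_0\geqslant C_1\log n$, where
$C_1=C_1(k,\gamma)$ is large. With probability at least $1-3n^{-6}$ the sequence
$H_N$ converges, and $\Vert H_N-H_{N_0}\Vert_\infty\leqslant n^{-3}$ for all
$N\geqslant N_0$.
\end{lem}

\begin{proof}
Apply the matrix Chernoff bound to the empirical Gram matrix of an orthonormal
basis of $V$. By (\ref{gap}) we can take $R=C/d$, and $\dim V\leqslant kn$. So,
with probability at least $1-n^{-6}$, we have
$P(v^2)/2\leqslant\Pn(v^2)\leqslant2P(v^2)$ for all $v\in V$. We work on the
intersection of this event with $\Omega_n$.

Let $\Phi(h)=\Pn(e^h)-P(h)$ on $V$, with the scalar product of $L_2(P)$. On
$\mathcal B=\{h\in V:\Vert h\Vert_\infty\leqslant1\}$ its Hessian lies between
$1/(2e)$ and $2e$. Put $\Delta_t=\Phi(H_t)-\min_{\mathcal B}\Phi$, so that
$\Delta_0\leqslant2$. The increment $H_s-H_{s-1}$ lies in the range of $E_s$,
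and $E_s\nabla\Phi(H_s)=0$. As long as the iterates stay in $\mathcal B$, strong
convexity gives
\[
\Vert H_s-H_{s-1}\Vert_2^2\leqslant4e(\Delta_{s-1}-\Delta_s),\qquad
\Delta_t\leqslant e\Vert\nabla\Phi(H_t)\Vert_2^2.
\]
For $t<s\leqslant t+k$ we also have
$\Vert E_s\nabla\Phi(H_t)\Vert_2\leqslant2e\Vert H_s-H_t\Vert_2$. By the first
bound of (\ref{gap}), $\Delta_t\leqslant C(\Delta_t-\Delta_{t+k})$. So
$\Delta_t$ decreases geometrically. By the second bound of (\ref{gap}), there is
$\rho_1=\rho_1(k,\gamma)<1$ such that
\begin{equation}\label{incr}
\Vert H_t-H_{t-1}\Vert_\infty\leqslant C\sqrt n\,\rho_1^t
\qquad\text{if }H_0,\dots,H_t\in\mathcal B.
\end{equation}
Choose $C_1$ so that $N_0\geqslant k$ and these bounds add up to at most
$n^{-3}$ over $t>N_0-k$.

Suppose that $t>N_0$ and $H_0,\dots,H_{t-1}\in\mathcal B$. Then
$\Vert H_{t-1}\Vert_\infty\leqslant1/2+n^{-3}$. Since
$E_t(e^{H_{t-k}}\Pn)=1$, (\ref{Psi}) gives
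\[
\Vert H_t-H_{t-1}\Vert_\infty\leqslant\Vert H_{t-1}-H_{t-k}\Vert_\infty
\leqslant n^{-3}.
\]
Thus $H_t\in\mathcal B$. By induction (\ref{incr}) holds for all $t$.
\end{proof}

\noindent\textbf{End of the proof.} In case (a) take $N_0=N$ and
$L=N+\lceil3\log n\rceil$. In cases (b) and (c) take
$N_0=L=\lceil C_1\log n\rceil$, with $C_1\geqslant3$. These values of $L$, and
the values of $\Lambda$ in Lemma~\ref{LemLambda}, agree with those of
Section~\ref{SecGen} up to constant factors. So (\ref{standing}) holds.

Let $N\leqslant N_0$. The bound (\ref{bias}) follows from
Lemmas~\ref{LemTrunc} and~\ref{LemBias}, applied to $f-P(f)$. The bounds
(\ref{point}) and (\ref{unif}) follow from Lemma~\ref{LemTrunc}, (\ref{linear})
and Lemma~\ref{LemFluct}. Indeed $\Lambda^2\vartheta$ is small, so each sum over
$J$ is dominated by its term $J=2$.

Let $N_0<N\leqslant\infty$. Lemma~\ref{LemConv} gives the first bound below. The
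second follows from (\ref{gap}) and $\phi_N=\phi_\infty+\phi_N\Pi_V$, if $C_1$
is large enough:
\begin{equation}\label{late}
\E\Vert\Pn^{(N)}-\Pn^{(N_0)}\Vert_{TV}\leqslant Cn^{-3},\qquad
\Vert\phi_Nf-\phi_{N_0}f\Vert_\infty\leqslant Mn^{-3}.
\end{equation}
So the three bounds extend to all $N$. The last assertion of the theorem is
contained in Lemmas~\ref{LemTrunc} and~\ref{LemConv}.\qed

\section{Proofs concerning the limiting process}\label{SecProofsLim}

\subsection{Proof of Theorem~\ref{ThmEff}}

In cases (b) and (c), (\ref{late}) allows us to replace $N_n$ with
$\min(N_n,N_0)$. We therefore assume that $N=N_n\leqslant N_0$ is finite. By
(\ref{bias}) and (\ref{cond}), the bias of $\alpha_n^{(N)}$ tends to zero
uniformly on $\F$.\smallskip

\noindent\textbf{Step 1.} Every $E_t$ annihilates $f-\Pi f$, so
$\phi_Nf=f-\Pi f+\phi_N\Pi f$. Fix an integer $j$. For large $n$, the $jk$
rightmost factors of $\phi_N$ form one of $k$ cyclic products, and the other
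factors are contractions. By (\ref{refine}), each of these products converges
strongly to the same product of the projections
$I-\E(\,\cdot\,|\mathcal G_i)$.

By Halperin's theorem \cite{Hal}, the powers of a finite product of orthogonal
projections converge strongly to the projection onto the intersection of their
ranges. Here this projection is $I-\Pi$. Letting $n$ and then $j$ tend to
infinity, we get $\Vert\phi_N\Pi f\Vert_2\rightarrow0$. Also
$\E|\mathbb D_n^{(N)}(f)|\leqslant CM/\sqrt L\rightarrow0$, by (\ref{point}) and
(\ref{cond}). This proves the expansion for each $f$, hence the convergence of
the finite dimensional laws.\smallskip

\noindent\textbf{Step 2.} Let
$\F_\delta=\{f-g:f,g\in\F,\ \Vert f-g\Vert_2<\delta\}$, and let $\mathbb W$ be
the isonormal process on $L_2(P)$. Since $\F$ is bounded and Donsker, it is
totally bounded in $L_2(P)$, and
\[
\lim_{\delta\rightarrow0}\E\Vert\mathbb W\Vert_{\F_\delta}=0,\qquad
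\lim_{\delta\rightarrow0}\limsup_{n\rightarrow+\infty}\mathcal R_n(\F_\delta)=0.
\]
See \cite[Section 2.3]{VW}; the Hoffmann-J\o rgensen inequality takes care of
the second moment in $\mathcal R_n$. By (\ref{unif}) applied to $\F_\delta$, the
process $\mathbb D_n^{(N)}$ is asymptotically equicontinuous. So is $\alpha_n$.
It remains to treat $\alpha_n(\Pi_N^*f)$.

Write $\Pi_N^*f(x)=\langle\zeta_x,f\rangle$, with
$\zeta_x=\Pi_N(\cdot,x)\in V$. Lemmas~\ref{LemWord} and~\ref{LemLambda} give
$\Vert\zeta_x\Vert_2^2\leqslant C\Lambda^2/p$. The operator
$S=n^{-1}\sum_j\zeta_{X_j}\otimes\zeta_{X_j}$ has mean $\Pi_N\Pi_N^*$, of norm
at most $4$. So $\E\Vert S\Vert\leqslant C$, by (\ref{chernoff}). Moreover
$\Pn((\Pi_N^*g)^2)\leqslant\Vert S\Vert\,\Vert g\Vert_2^2$ for all $g$.
Symmetrize with Gaussian multipliers, and apply the Sudakov--Fernique inequality
given the sample. We obtain
\[
\E\Vert\alpha_n(\Pi_N^*f)\Vert_{\F_\delta}\leqslant
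C\,\E\Vert\mathbb W\Vert_{\F_\delta}.
\]
This proves the weak convergence.\smallskip

\noindent\textbf{Step 3.} The situations (i), (ii), (iii) fall under the cases
(c), (b), (a) respectively. Condition (\ref{cond}) follows from
$\sqrt n/d^2=(n^{3/4}p)^{-2}$, from $\tau\leqslant K_0^2$ under $(L_\beta)$, and
in (iii) from $\tau\leqslant1/p$ and $\Lambda=n^{o(1)}$.\qed

\subsection{Proof of Proposition~\ref{ProTangent}}

Along a path $P_t$ that is differentiable in quadratic mean with score $s$, the
derivative of $P_t(g)$ at zero is $P(gs)$ for every bounded $g$. Scores of the
model therefore satisfy $\Pi s=0$. It suffices to prove the converse.

Let $\Pi s=0$ and $\mu_t=(1+ts)_+P$. We have
\[
e_t:=P((1+ts)_-)\leqslant t^2P(s^21_{|ts|>1})=o(t^2).
\]
With respect to the law $P_i$ of $Y_i$, the $i$-th marginal of $\mu_t$ has the
density $\lambda_i=1+\E((1+ts)_-|Y_i)\geqslant1$. The measure
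$\nu_t=(\lambda_1\cdots\lambda_k)^{-1}\mu_t$ has marginals
$\nu_{t,i}\leqslant P_i$, and
$\Vert\mu_t-\nu_t\Vert_{TV}\leqslant\sum_i\mu_t(1-1/\lambda_i)=ke_t$. The
deficits $P_i-\nu_{t,i}$ have a common mass $e_t'\leqslant ke_t$.

If $e_t'>0$, add to $\nu_t$ the product of the law of $Y_0$ and of these
deficits, divided by $(e_t')^{k-1}$. The result $P_t$ belongs to the model, and
$\Vert P_t-\mu_t\Vert_{TV}=o(t^2)$. Its Hellinger distance to $\mu_t$ is thus
$o(t)$. By dominated convergence, $(1+ts)_+^{1/2}=1+ts/2+o(t)$ in $L_2(P)$.
Hence $P_t$ has score $s$.\qed

\subsection{Proof of Theorem~\ref{ThmSharp}}

In (i) the number of empty cells has mean $m(1-1/m)^n\rightarrow+\infty$. Its
variance is at most its mean, since the indicators are negatively correlated.
This proves (i).\smallskip

\noindent\textbf{Step 1.} In (ii) and (iii), (SG) holds and
$d\geqslant n^\delta/4$. Take $N_0=L=\lceil\log^2n\rceil$ and $\Lambda=2N_0$,
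and replace $f$ with $f-P(f)$. In both examples $\Pi_Vf=0$. Define series
$h_\infty$ and $U_\infty$ as before, from the stationary equation
$h_\infty=-\Pi_V\Gamma_\infty$. By (\ref{gap}),
\[
|K_{N,t}(x,y)|\leqslant Cn\rho^{N-t},\qquad
|(\Pi_N-\Pi_V)(x,y)|\leqslant Cn\rho^N.
\]
Split the sum (\ref{fix}) at $t=N/2$. For $J\leqslant4$, induction on $J$ then
gives the deterministic bounds $\Vert h_{N,J}\Vert_\infty\leqslant n^C$ and
$\Vert h_{N,J}-h_{\infty,J}\Vert_\infty\leqslant n^C\rho^{N/2^J}$. With
Lemmas~\ref{LemTrunc} and~\ref{LemConv} and (\ref{tail}), we get for $i=1,2$
\begin{equation}\label{station}
\E\,\Pn^{(\infty)}(f)=\sum_{J=2}^{2i}\E U_{\infty,J}(f)+o(d^{-i}).
\end{equation}

\noindent\textbf{Step 2.} Consider (iii). Since $\Pi_V$ is an orthogonal
projection and $\Pi_Vf=0$, the computation (\ref{psi}) gives
\[
\E U_{\infty,2}(f)=-\frac1{2n}\int f(x)\,\Pi_V(x,x)\,dP(x).
\]
On centered functions in the range of $E_1$ we have $E_1E_2=I/4$, and
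symmetrically. Hence
\[
\Pi_Vg=P(g)+\tfrac43(E_1+E_2-E_1E_2-E_2E_1)g.
\]
Let $Q$ be the union of the $m$ diagonal squares. Then $E_i(x,x)=m$, and
$(E_1E_2)(x,x)=(E_2E_1)(x,x)=(1+m1_Q(x))/2$. So $\Pi_V(x,x)$ is a constant minus
$\frac43m1_Q(x)$. For the centered $f$ we have $P(f1_Q)=(m-1)/(4m)$. Therefore
$\E U_{\infty,2}(f)=(m-1)/(6n)$, and (\ref{station}) with $i=1$ proves
(iii).\smallskip

\noindent\textbf{Step 3.} Consider (ii). Now $\Pi_V=E_1+E_2-E_1E_2$, and the
kernel of $E_1E_2$ is the constant $1$. In the tree expansion of $U_{\infty,J}$
each edge carries $-\Pi_V$, and a vertex with $j$ children carries $1/j!$.
Expand the expectations for $J\leqslant4$ into graph integrals, as in
Lemma~\ref{LemBias}. The graphs that are not plain contribute $O(1/n)$, since
$\tau=1$. The partitions with $u=3$ contribute $O(d^{-3})$.

Take a plain graph with $u\leqslant2$, and a spanning tree. Call the cells of
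the two partitions rows and columns. Along the spanning tree, an edge $E_1$
keeps the row and draws an independent column. An edge $E_2$ does the opposite,
and an edge $E_1E_2$ draws both anew. Each of the at most two other edges gives
a factor $1/P(A)$, for a row or a column $A$.

The function $f$ is the product of a centered function of the row and a centered
function of the column. So the integral vanishes unless the graph has one cycle
of each colour, each joined to the root by edges of its own colour. In that case
$u=u'=2$, and the integral equals
\[
\Big(\frac12\cdot4m-\frac12\cdot2m\Big)^2=m^2.
\]
Thus (\ref{station}) with $i=2$ gives
$\E\,\Pn^{(\infty)}(f)=(\lambda+o(1))m^2/n^2+O(1/n)$, where $\lambda$ is the
total signed coefficient of these graphs.\smallskip

\noindent\textbf{Step 4.} We compute $\lambda$. In such a graph every block of
$\pi$ is fully identified, so only the root can have degree one. The graph
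therefore consists of two parts, one of each colour, which meet only at the
root. In the tree, a vertex that is not identified with the root has edges of a
single colour. Each edge has the sign $-1$. Children of different colours at one
vertex are counted independently, because
$\binom{j+j'}j/(j+j')!=1/(j!\,j'!)$.

First count the ways of attaching branches of one given colour that contain
exactly one pair of random vertices. At a single vertex we can attach two
leaves, a chain of two random vertices, or a nonrandom vertex with two leaves.
The total coefficient is $\frac12+1-\frac12=1$. If two vertices are available,
we can attach the pair at either of them, or one leaf at each. The total is then
$3$. There are now three cases.
\begin{itemize}
\item The root is not random. A block of size three would lie on both cycles, so
there are two pairs, one of each colour. The coefficient is $1\cdot1=1$.
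\item The root is paired with a vertex $v$. The path from the root to $v$ is one
of the two cycles. It has no inner vertex: a nonrandom one would need a further
branch, and a random one would lie on the other cycle. So $v$ is a child of the
root, by an edge of either colour. The other pair is attached to these two
vertices in the other colour. The coefficient is $2\cdot(-1)\cdot3=-6$.
\item The root belongs to a block of size three. A nonrandom vertex would lie on
both cycles, so the tree has just two edges, of different colours. Either both
leave the root, with total coefficient $1$, or they form a chain, in either
order. The coefficient is $3$.
\end{itemize}
Hence $\lambda=1-6+3=-2$, which proves (ii).\qed

\appendix
\section*{Appendix}

\noindent\textbf{Example: Gaussian copulas.} Let $(Y_1,\dots,Y_k)$ have known
continuous marginals and a Gaussian copula with invertible correlation matrix
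$\Sigma$. We may assume that the $Y_i$ are standard normal. Expand each
$v_i(Y_i)$ in normalized Hermite polynomials. The variance of $\sum_iv_i(Y_i)$
is a sum of quadratic forms with matrices $(\Sigma_{ij}^l)_{i,j}$,
$l\geqslant1$. By the Schur product theorem, the smallest eigenvalue of each is
at least that of $\Sigma$. So (SG) holds with $\gamma=\lambda_{\min}(\Sigma)$.

The density of $(Y_i,Y_j)$ with respect to the product of its marginals lies in
$L_\beta$ as soon as $(\beta-1)|\Sigma_{ij}|<1$. So $(L_\beta)$ holds for some
$\beta>2$.

Cut each axis at its quantiles of order $j/m$, where $m\rightarrow+\infty$ and
$m\leqslant n/(\log n)^C$, and rake to convergence. By Theorem~\ref{ThmEff}, the
raked empirical distribution function satisfies a central limit theorem in the
supremum norm on $\mathbb R^k$. Its covariance is the efficient one for the
model in which only the marginals are known.

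\end{document}
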